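\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Met}{\mathbf{Met}}
\newcommand{\CMet}{\mathbf{CMet}}
\newcommand{\Mnd}{\mathbf{Mnd}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Lan}{\operatorname{Lan}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defini}{Definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{nota}[theorem]{Notation}
\numberwithin{equation}{section}

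\begin{document}

\title{1-basic metric monads are still too strong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Ad\'amek's paper arXiv:2601.03180 identifies the free-algebra monads of varieties of quantitative algebras with the 1-basic monads, the weighted colimits of strongly finitary monads. We give a short proof that every 1-basic monad comes from a variety. The converse, however, is false: the monad of two $\eps$-close binary operations is not 1-basic. The characterization becomes true when free monads on strongly finitary functors are admitted in the diagrams. Our proofs are elementary and treat metric and complete metric spaces together.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{quantitative algebra}, in the sense of Mardare, Panangaden and Plotkin \cite{MPP}, is a metric space with nonexpanding operations. A \emph{variety} of such algebras is defined by equations $s=_\eps t$, each of which bounds the distance between the values of two terms. The free algebras of a variety $\cv$ form a monad $T_\cv$ on the category $\Met$ of metric spaces, and one would like to recognize these monads. The strongly finitary monads are among them \cite{ADV}. Ad\'amek \cite{A} showed that there are others, and proposed a larger class.

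\begin{defini}[\cite{A}, Definition 5.1]
Let $\Mnd_f$ be the category of enriched finitary monads, with the supremum metric on monad morphisms. The weighted colimits in $\Mnd_f$ of strongly finitary monads are called \emph{1-basic}.
\end{defini}

The main theorem of \cite{A} (Theorems 1.1 and 5.2) asserts that the monads $T_\cv$ are exactly the 1-basic ones, both on $\Met$ and on the category $\CMet$ of complete spaces. Our aim was a simpler proof of it. One implication does have a short proof. The other one is false, so the theorem cannot be proved as stated.

\begin{theorem}\label{T:one}
On $\Met$ and on $\CMet$ the following hold.
\begin{enumerate}
\item Every 1-basic monad has the form $T_\cv$.
\item If $\cv$ is the variety of two $\eps$-close binary operations, $\eps>0$, then $T_\cv$ is not 1-basic.
\end{enumerate}
\end{theorem}

The distance of two monad morphisms is a supremum over all terms, and errors add up when terms are nested. The argument of \cite{A} overlooks this in one step (Remark \ref{R:gap}). There are two ways to repair the statement. One can impose the distance bounds on chosen elements of a monad instead of on monad morphisms; we call the result a \emph{metric quotient} (Definition \ref{D:quot}). Or one can admit more monads in the diagrams.

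\begin{theorem}\label{T:two}
For a monad $T$ on $\Met$ or $\CMet$ the following are equivalent:
\begin{enumerate}
\item[(a)] $T\cong T_\cv$ for a variety $\cv$.
\item[(b)] $T$ is a metric quotient of a strongly finitary monad.
\item[(c)] $T$ is a weighted colimit in $\Mnd_f$ of monads each of which is strongly finitary or free on a strongly finitary functor.
\end{enumerate}
In {\rm (c)} one pushout of free monads on strongly finitary functors suffices.
\end{theorem}

Both theorems rest on one observation. If all monads of a diagram lift uniquely and isometrically along a morphism $c$ into their colimit, then $c$ has a section. In Section 4 we take for $c$ the morphism from the monad presented by all equations true in $T$, and conclude that it is invertible. In Section 5 we exhibit a morphism $c$ with no section along which all strongly finitary monads lift. We need neither the Birkhoff theorem, nor monadicity, nor foliations, nor limits in the category of varieties, all of which are used in \cite{A}.

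\medskip
\noindent\textbf{Related Work.}
Strongly finitary monads were introduced by Kelly and Lack \cite{KL}. That they come from varieties is due to Ad\'amek, Dost\'al and Velebil \cite{ADV}; Rosick\'y \cite{R2} extended this to other bases. Varieties whose monads are not strongly finitary were found by Ad\'amek \cite{A} and by Mardare, Ghani and Rischel \cite{MGR}. The variety in Section 5 and its free algebras are taken from \cite{A}, and the trees in the proof of Lemma \ref{L:lift} are adapted from Proposition 7.6 there.

The closest predecessor of Theorem \ref{T:two} is the theorem of Bourke and Garner \cite{BG} that nervous monads are the colimits of free monads on signatures. Together with Rosick\'y's comparison of varieties and discrete theories \cite{R1}, it gives in substance the description of the monads $T_\cv$ on $\Met$ as ordinary colimits of free monads. The morphism of Lemma \ref{L:counit} is a concrete form of the counit of their adjunction, and Proposition \ref{P:maps} is the usual universal property of a presentation, as in Kelly and Power \cite{KP}. What we add is a direct proof that also covers weights, and the counter-example. No result of these papers is assumed below.

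\section{Strongly Finitary Functors}

\begin{nota}
Throughout, $\cc$ is either $\Met$ or $\CMet$. Distances lie in $[0,\infty]$, morphisms are the nonexpanding maps, and parallel morphisms have the supremum distance. The product $X\times Y$ carries the maximum metric and $X\otimes Y$ the sum metric. Coproducts are disjoint unions, with distance $\infty$ between summands. Sets are regarded as \emph{discrete} spaces, in which distinct points have distance $\infty$, and $|X|$ is the underlying set of $X$. We put $n=\{0,\dots,n-1\}$, so that $X^n$ is the space of maps $n\to X$.

All functors and monads are \emph{enriched}: $d(Ff,Fg)\le d(f,g)$. They are \emph{finitary} if they preserve directed colimits. Natural transformations, and in particular monad morphisms, have the distance
$$d(\varphi,\psi)=\sup_X d(\varphi_X,\psi_X).$$

For a monad $T$ and $f\colon Y\to TX$ we write $f^*=\mu_X\cdot Tf$. Thus
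$$g^*\cdot f^*=(g^*\cdot f)^*\qquad\text{and}\qquad d(f^*,g^*)\le d(f,g)$$
for composable and for parallel maps, respectively. A monad morphism $\varphi\colon S\to T$ is the same as a family of morphisms $\varphi_X\colon SX\to TX$ with
$$\varphi_X\cdot\eta_X=\eta_X\qquad\text{and}\qquad \varphi_X\cdot f^*=(\varphi_X\cdot f)^*\cdot\varphi_Y\quad(f\colon Y\to SX).$$
\end{nota}

\begin{defi}
Let $K\colon\Set_f\to\cc$ be the inclusion of the finite discrete spaces. An endofunctor $F$ is \emph{strongly finitary} if $F=\Lan_K FK$. That is, for every endofunctor $G$, each natural transformation $FK\to GK$ extends uniquely to one $F\to G$. (Extension then preserves distances, by Lemma \ref{L:span}.) A monad is called strongly finitary if its functor is.
\end{defi}

\begin{example}\label{E:poly}
Let $H=\coprod_i M_i\otimes(-)^{n_i}$ with $M_i\in\cc$. By the Yoneda lemma, natural transformations $H\to G$ correspond to families of morphisms $a_i\colon M_i\to Gn_i$, via $(m,f)\mapsto Gf(a_i(m))$. This map is nonexpanding because $G$ is enriched. Transformations $HK\to GK$ have the same description, so $H$ is strongly finitary.
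\end{example}

\begin{remark}\label{R:test}
Let $j\colon L\to G$ be a natural transformation whose components are identity maps of the underlying sets. Let $\varphi\colon F\to G$ be natural, with $F$ strongly finitary. \emph{If $\varphi_X\colon FX\to LX$ is nonexpanding for finite discrete $X$, then it is nonexpanding for all $X$.} Indeed, these components extend to $\chi\colon F\to L$, and $j\cdot\chi=\varphi$ by uniqueness.
\end{remark}

\begin{defi}
An endofunctor $F$ is \emph{spanned} if, for every $X$, the elements $Ff(w)$ with $f\colon n\to X$ and $w\in Fn$ are dense in $FX$.
\end{defi}

\begin{lemma}\label{L:span}
\begin{enumerate}
\item If $F$ is spanned, then all $\varphi,\psi\colon F\to G$ satisfy $d(\varphi,\psi)=\sup_n d(\varphi_n,\psi_n)$.
\item Strongly finitary functors are spanned.
\item If $F$ and $G$ are spanned, so is $FG$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from $\varphi_X\cdot Ff=Gf\cdot\varphi_n$ and density.

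(2) The closures of the sets of elements $Ff(w)$ form a subfunctor $F^0$ of $F$ with $F^0K=FK$. The identity of $FK$ extends to $F\to F^0$. By uniqueness, the composite with the inclusion is $\id_F$. Hence $F^0=F$.

(3) Given $z\in FGX$ and $\delta>0$, choose $g\colon m\to GX$ and $w\in Fm$ with $d(z,Fg(w))\le\delta$. Each $g(i)$ is within $\delta$ of the image of some $Gf_i$, where $f_i\colon n_i\to X$. Combining the $f_i$ into one map $f\colon n\to X$, we obtain $h\colon m\to Gn$ with $d(g,Gf\cdot h)\le\delta$. As $F$ is enriched, $z$ is within $2\delta$ of $FGf(Fh(w))$.
\end{proof}

\section{Varieties and Their Monads}

\begin{defi}[\cite{MPP}]
Let $\Sigma=(\Sigma_n)_{n\in\mathbb N}$ be a signature. A \emph{quantitative algebra} is a space $A\in\cc$ with morphisms $\sigma_A\colon A^n\to A$ for $\sigma\in\Sigma_n$. Homomorphisms are required to be nonexpanding. By induction, every term $t$ in the variables $x_0,\dots,x_{n-1}$ defines a nonexpanding map $t_A\colon A^n\to A$. The algebra satisfies the \emph{equation} $s=_\eps t$, where $0\le\eps<\infty$, if $d(s_A,t_A)\le\eps$. A \emph{variety} is the category of all algebras satisfying a given set of equations.
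\end{defi}

\begin{constr}
We recall the free algebra $T_\cv X$ of a variety $\cv$ on a space $X$. On the terms over $|X|$ put
$$d(s,t)=\sup\{d(f^\#s,f^\#t)\ ;\ A\in\cv,\ f\colon X\to A\text{ in }\cc\},$$
where $f^\#$ evaluates terms in $A$. For this pseudometric the operations, the inclusion of $X$ and all the maps $f^\#$ are nonexpanding, and the equations of $\cv$ hold. Identify terms of distance $0$ and, if $\cc=\CMet$, complete. The properties just listed persist, and the terms are dense. So we obtain the free algebra.

In the resulting monad $T_\cv$, the map $f^*$ is the homomorphism extending $f$. We regard $n$-ary terms, and in particular the symbols $\sigma=\sigma(x_0,\dots,x_{n-1})$, as elements of $T_\cv n$. If there are no equations, we write $T_\Sigma$ for $T_\cv$.
\end{constr}

\begin{lemma}\label{L:fin}
The monad $T_\cv$ is enriched, spanned and finitary.
\end{lemma}

\begin{proof}
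Every term over $|X|$ has the form $T_\cv x(t)$ for an $n$-ary term $t$ and some $x\colon n\to X$. Hence $T_\cv$ is spanned. For $f\colon X\to Y$, the map $T_\cv f$ sends that element to $t_{T_\cv Y}(\eta_Y\cdot f\cdot x)$, which is nonexpanding in $f$. Hence $T_\cv$ is enriched.

Let $(A_i)$ be a directed diagram in $\cv$, with colimit $c_i\colon A_i\to A$ in $\cc$. By the Appendix, the maps $c_i^n\colon A_i^n\to A^n$ form a colimit cocone and are jointly dense. So $A$ has unique operations making all $c_i$ homomorphisms. By density, $A$ satisfies the equations of $\cv$, and a morphism $h$ from $A$ to an algebra is a homomorphism whenever all $h\cdot c_i$ are. Thus $A$ is the colimit in $\cv$. The forgetful functor therefore preserves directed colimits, and so does its left adjoint.
\end{proof}

\begin{nota}\label{N:int}
An \emph{interpretation} $r$ of $\Sigma$ in a monad $R$ is a choice of elements $r_\sigma\in Rn$ for all $\sigma\in\Sigma_n$. It makes every space $RX$ a quantitative algebra:
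$$\sigma_{RX}(f)=f^*(r_\sigma)\qquad(f\colon n\to RX).$$
For an $n$-ary term $t$ put $t^r=t_{Rn}(\eta_n)$. We record three facts.

(1) Every map $g^*$ is a homomorphism, because $g^*\cdot f^*=(g^*\cdot f)^*$. Hence $t_{RX}(f)=f^*(t^r)$. Consequently, $s=_\eps t$ holds in all the algebras $RX$ iff $d(s^r,t^r)\le\eps$. We then say that $r$ \emph{satisfies} the equation.

(2) A monad morphism $\varphi\colon R\to R'$ carries $r$ to an interpretation $r'$ in $R'$. Its components are homomorphisms, because $\varphi_X\cdot f^*=(\varphi_X\cdot f)^*\cdot\varphi_n$. Hence $\varphi_n(t^r)=t^{r'}$.

(3) The interpretation $r_\sigma=\sigma$ in $T_\cv$ yields the free algebras of $\cv$, and $t^r=t$.
\end{nota}

\begin{prop}\label{P:maps}
Monad morphisms $\varphi\colon T_\cv\to R$ correspond bijectively, via $r_\sigma=\varphi_n(\sigma)$, to the interpretations in $R$ that satisfy the equations defining $\cv$.
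\end{prop}

\begin{proof}
Let $\varphi$ be given. By (2) and (3) above, $\varphi_n(t)=t^r$, so $r$ satisfies the equations. Moreover $\varphi_X$ is the homomorphism extending $\eta_X$, so $r$ determines $\varphi$.

Conversely, if $r$ satisfies the equations, then $RX\in\cv$. Let $\varphi_X\colon T_\cv X\to RX$ be the homomorphism extending $\eta_X$. For $f\colon Y\to T_\cv X$, both $\varphi_X\cdot f^*$ and $(\varphi_X\cdot f)^*\cdot\varphi_Y$ are homomorphisms extending $\varphi_X\cdot f$, so they are equal. Thus $\varphi$ is a monad morphism, and $\varphi_n(\sigma)=\eta_n^*(r_\sigma)=r_\sigma$.
\end{proof}

A monad $P$ is \emph{free} on an endofunctor $H$ if monad morphisms $P\to R$ correspond to natural transformations $H\to R$, naturally in $R$.

\begin{coro}\label{C:free}
\begin{enumerate}
\item Every strongly finitary functor $H$ has a free monad, and this monad has the form $T_\cv$.
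\item The monad $T_\Sigma$ is strongly finitary, and it is free on a strongly finitary functor.
\end{enumerate}
\end{coro}

\begin{proof}
(1) Put $\Sigma_n=|Hn|$. For $\sigma,\tau\in Hn$ and $u\colon n\to m$ impose the equations
$$\sigma=_{d(\sigma,\tau)}\tau\quad(\text{if }d(\sigma,\tau)<\infty),\qquad Hu(\sigma)=_0\sigma(x_{u(0)},\dots,x_{u(n-1)}).$$
An interpretation in $R$ satisfies them iff $\sigma\mapsto r_\sigma$ is nonexpanding and natural, that is, a transformation $HK\to RK$. These correspond to transformations $H\to R$.

(2) The terms that arise by filling the $k$ variable places of a fixed pattern with points of $X$ form a copy of $X^k$. On the coproduct of these copies the operations and all the maps $f^\#$ are nonexpanding, so this coproduct is $T_\Sigma X$. By Example \ref{E:poly}, $T_\Sigma$ is strongly finitary. By the same example and Proposition \ref{P:maps}, it is free on $\coprod_n\Sigma_n\otimes(-)^n$.
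\end{proof}

\section{The Corrected Characterization}

Recall that a colimit of an enriched diagram $D\colon\cd\to\Mnd_f$ with a weight $W\colon\cd^{\mathrm{op}}\to\Met$ is a finitary monad $C$ with isometric bijections
\begin{equation}\label{E:colim}
\Mnd_f(C,R)\cong[\cd^{\mathrm{op}},\Met]\big(W,\Mnd_f(D-,R)\big)
\end{equation}
natural in $R\in\Mnd_f$.

\begin{defi}
Let $c\colon R\to T$ be a morphism of $\Mnd_f$. A finitary monad $S$ is \emph{orthogonal} to $c$ if composition with $c$ is an isometric bijection $\Mnd_f(S,R)\to\Mnd_f(S,T)$.
\end{defi}

\begin{lemma}\label{L:orth}
The monads orthogonal to $c\colon R\to T$ are closed under weighted colimits in $\Mnd_f$. If $T$ itself is orthogonal to $c$, then $c$ has a section.
\end{lemma}

\begin{proof}
If all values of $D$ are orthogonal to $c$, then $c$ induces an isomorphism $\Mnd_f(D-,R)\cong\Mnd_f(D-,T)$. Now use the naturality of \eqref{E:colim}. For the second claim, lift $\id_T$.
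\end{proof}

\begin{lemma}\label{L:gen}
Let $c\colon R\to T$ be a morphism of $\Mnd_f$ with all $c_n$ invertible. Then all monads $T_\cv$ and all strongly finitary monads in $\Mnd_f$ are orthogonal to $c$.
\end{lemma}

\begin{proof}
These monads $S$ are spanned, so composition with $c$ preserves distances by Lemma \ref{L:span}(1). It remains to lift a given $\varphi\colon S\to T$ along $c$.

If $S=T_\cv$, transport the interpretation of $\varphi$ along the maps $c_n^{-1}$. By \ref{N:int}(2), and since the $c_n$ are isometries, the result satisfies the same equations. Proposition \ref{P:maps} gives the lifting.

If $S$ is strongly finitary, the maps $c_n^{-1}\cdot\varphi_n$ extend to a natural transformation $\psi\colon S\to R$, and $c\cdot\psi=\varphi$ by uniqueness. The two laws of a monad morphism for $\psi$ are equations between transformations $\Id\to R$ and $SS\to R$. They hold after composing with $c$, hence they hold at every $n$. Since $\Id$ and $SS$ are spanned, they hold everywhere.
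\end{proof}

\begin{lemma}\label{L:counit}
For every monad $T$ there are a variety $\cv$ and a monad morphism $c\colon T_\cv\to T$ with all $c_n$ invertible.
\end{lemma}

\begin{proof}
Put $\Sigma_n=|Tn|$ and $r_\sigma=\sigma$. Let $\cv$ be defined by all the equations that $r$ satisfies, and let $c$ correspond to $r$. The map $c_n$ is surjective because $c_n(\sigma)=\sigma$. For terms $s,t\in T_\cv n$ the choice of equations gives
$$d(s,t)\le d(s^r,t^r)=d(c_ns,c_nt)\le d(s,t).$$
As the terms are dense, $c_n$ is an isometry.
\end{proof}

\begin{defi}\label{D:quot}
A \emph{bound} on a monad $S$ is a triple $(s,t,\eps)$ with $s,t\in Sn$ and $0\le\eps<\infty$. A monad morphism $\varphi\colon S\to R$ \emph{obeys} it if $d(\varphi_ns,\varphi_nt)\le\eps$.

A morphism $k\colon S\to T$ of $\Mnd_f$ makes $T$ the \emph{metric quotient} of $S$ by a set of bounds if, for every finitary $R$, composition with $k$ maps $\Mnd_f(T,R)$ isometrically onto the space of morphisms $S\to R$ obeying these bounds.
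\end{defi}

\begin{proof}[Proof of Theorem \ref{T:two}]
(a) $\Rightarrow$ (b). Let $k\colon T_\Sigma\to T_\cv$ be the morphism with $k_n(\sigma)=\sigma$, and take the equations of $\cv$ as bounds. By Proposition \ref{P:maps}, a morphism $T_\Sigma\to R$ factorizes through $k$ iff it obeys them. The components of $k$ have dense images, so composition with $k$ preserves distances. Finally, $T_\Sigma$ is strongly finitary by Corollary \ref{C:free}(2).

(b) $\Rightarrow$ (c). Let $k\colon S\to T$ be the metric quotient by bounds $(s_i,t_i,\eps_i)$, where $s_i,t_i\in Sn_i$. Let $M_i$ consist of two points of distance $\eps_i$, identified if $\eps_i=0$. Denote by $P_0$ and $P$ the free monads on
$$\coprod_i 2\otimes(-)^{n_i}\qquad\text{and}\qquad\coprod_i M_i\otimes(-)^{n_i}.$$
By Example \ref{E:poly}, a morphism $P_0\to R$ is a family of pairs of points of the spaces $Rn_i$. A morphism $P\to R$ is such a family in which the $i$-th pair has distance at most $\eps_i$. We thus have a span
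$$P\longleftarrow P_0\longrightarrow S,$$
whose left leg is the canonical one and whose right leg picks the pairs $(s_i,t_i)$. A cocone with vertex $R$ is the same as a morphism $S\to R$ obeying the bounds, hence the same as a morphism $T\to R$. This bijection is isometric: composing with a leg of the cocone on $T$ cannot increase distances, and composing with $k$ preserves them. So $T$ is the pushout in the sense of \eqref{E:colim}. For $S=T_\Sigma$ all three monads are free on strongly finitary functors, which proves the last sentence of the theorem.

(c) $\Rightarrow$ (a). Take $c\colon T_\cv\to T$ from Lemma \ref{L:counit}. It lies in $\Mnd_f$ by Lemma \ref{L:fin}. All monads of the diagram are orthogonal to $c$, by Corollary \ref{C:free}(1) and Lemma \ref{L:gen}. So $c$ has a section $e$ by Lemma \ref{L:orth}. Since $c\cdot(e\cdot c)=c$ and $T_\cv$ is also orthogonal to $c$, we get $e\cdot c=\id$.
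\end{proof}

Theorem \ref{T:one}(1) is a special case of (c) $\Rightarrow$ (a).

\begin{example}
The monad $P_0$ above is the monad of a signature, so it is strongly finitary. Therefore $T_\cv$ is 1-basic whenever $P$ is strongly finitary too. This is so if all $\eps_i$ are $0$. It is also so for the variety with a binary operation and two constants $a=_1b$, where $P=\Id+M$ for the space $M$ of two points of distance $1$.

In the latter case $T_\cv X=T_\Gamma(X+M)$, where $\Gamma$ consists of the binary operation. This is a coproduct of spaces $M^j\times X^i$, one of which is $M\times X$. Replacing each of them by $M^j\otimes X^i$ yields a functor that agrees with $T_\cv$ on discrete spaces. Since the identity map $M\times M\to M\otimes M$ is not nonexpanding, Remark \ref{R:test} shows that $T_\cv$ is not strongly finitary.

So a 1-basic monad need not be strongly finitary. Moreover, $T_\cv$ is the composite of $T_\Gamma$ and $\Id+M$, which gives a direct proof of \cite[Corollary 1.2]{A}: a composite of strongly finitary functors need not be strongly finitary.
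\end{example}

\section{A Counter-Example}

\begin{assump}
In this section $0<\eps<\infty$, and $\cv$ is the variety with two binary operations and the single equation
$$\sigma_0(x,y)=_\eps\sigma_1(x,y).$$
\end{assump}

\begin{nota}
Terms over $|X|$ are finite ordered binary trees, with inner nodes labelled by $\sigma_0$ or $\sigma_1$ and leaves labelled in $X$. The \emph{shape} of a tree is obtained by erasing all labels. Write $t_\ell$ for the label of a leaf $\ell$. For trees $t,t'$ of the same shape, let $h_\ell(t,t')$ be the number of inner nodes on the path from the root to $\ell$ at which their labels differ. Let $p(t)\in X$ be the label of the leaf reached from the root by going left at each $\sigma_0$ and right at each $\sigma_1$.

We use three metrics on the set of trees. Trees of different shapes have distance $\infty$, and otherwise
\begin{align*}
d_T(t,t')&=\max_\ell\big(\eps\,h_\ell(t,t')+d(t_\ell,t'_\ell)\big),\\
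d_L(t,t')&=\max_\ell\eps\,h_\ell(t,t')+\max_\ell d(t_\ell,t'_\ell),\\
d_R(t,t')&=\max\big\{d_T(t,t'),\ d\big(p(t),p(t')\big)\big\}.
\end{align*}
Call the resulting spaces $TX$, $LX$ and $RX$. In each of them, the trees with a given shape and given inner labels form a copy of some $X^k$, and points of distinct copies have distance at least $\eps$. Hence the spaces are complete if $X$ is, and relabelling of leaves makes $T$, $L$ and $R$ enriched endofunctors of $\cc$. The identity maps are natural transformations
$$L\to T\qquad\text{and}\qquad c\colon R\to T.$$
For discrete $X$ we have $LX=TX$.
\end{nota}

\begin{lemma}\label{L:R}
We have $T=T_\cv$. With substitution of trees, $R$ is a finitary monad, and $c$ is a monad morphism that has no section.
\end{lemma}

\begin{proof}
The metric $d_T$ fulfils
$$d_T\big(\sigma_i(s,t),\sigma_j(s',t')\big)=\eps|i-j|+\max\{d_T(s,s'),d_T(t,t')\},$$
so $TX\in\cv$. In every algebra of $\cv$ the same formula holds with $\le$. By induction, evaluation of trees is therefore nonexpanding, and $TX$ is free.

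The inclusion $X\to RX$ is nonexpanding. Let $g\colon Y\to RX$ be nonexpanding. The substitution $g^*$ is nonexpanding for $d_T$, because $T$ is a monad. Moreover $p\cdot g^*=(p\cdot g)\cdot p$, and $p\cdot g\colon Y\to X$ is nonexpanding. So $g^*$ is nonexpanding for $d_R$. The monad laws are those of substitution, so $R$ is a monad and $c$ is a monad morphism.

For trees with fixed shapes and inner labels, $d_R$ is either constantly $\infty$, or the maximum of finitely many expressions of the form ``a constant plus the distance of two leaf labels''. Hence $R$ preserves conditions (A) and (B) of the Appendix, and is finitary.

A section of $c$ would consist of identity maps. But for the two points $x,y$ of the discrete space $2$, the trees $\sigma_0(x,y)$ and $\sigma_1(x,y)$ have distance $\eps$ in $T2$ and $\infty$ in $R2$.
\end{proof}

In the next two lemmas $S$ is a strongly finitary monad, and we omit the subscripts of components.

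\begin{lemma}\label{L:disc}
Distinct monad morphisms $\varphi,\psi\colon S\to T$ have distance $\infty$.
\end{lemma}

\begin{proof}
There are $n$ and $s\in Sn$ with $\varphi s\ne\psi s$. Suppose that
$$\Delta=\sup_{w\in Sn}d_T(\varphi w,\psi w)$$
is finite. As $n$ is discrete, $\varphi s$ and $\psi s$ then have the same shape and the same leaf labels. So $h_\ell(\varphi s,\psi s)\ge1$ for some leaf $\ell$.

Given $w\in Sn$, let $g\colon n\to Sn$ be constant with value $w$. The tree $\varphi(g^*s)$ arises from $\varphi s$ by replacing every leaf with $\varphi w$, and likewise for $\psi$. The paths through $\ell$ show that
$$\Delta\ge d_T\big(\varphi(g^*s),\psi(g^*s)\big)\ge\eps+d_T(\varphi w,\psi w).$$
Taking the supremum over $w$ gives $\Delta\ge\eps+\Delta$, a contradiction.
\end{proof}

\begin{lemma}\label{L:lift}
Every monad morphism $\varphi\colon S\to T$ factorizes through $c$.
\end{lemma}

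\begin{proof}
Since $R$ and $T$ have the same unit and substitution, we only need to show that $\varphi\colon SX\to RX$ is nonexpanding. By Remark \ref{R:test} we may take $X=n$. Our task is then to prove
$$p(\varphi s)=p(\varphi s')\qquad\text{for all } s,s'\in Sn\text{ with }\delta=d(s,s')<\infty.$$

Put $u=\varphi s$ and $u'=\varphi s'$, and suppose that $i=p(u)$ and $j=p(u')$ differ. Then $\delta>0$. Having finite distance, $u$ and $u'$ have the same shape and the same leaf labels. So they differ in an inner label, and both $i$ and $j$ occur in $u$.

Let $Y=\{a,b\}$ with $d(a,b)=\delta$, and let $\beta\colon n\to Y$ be constant with value $b$. Define $g,g'\colon n\to SY$ by
$$g(i)=\eta(a),\quad g'(i)=\eta(b),\qquad g(k)=S\beta(s),\quad g'(k)=S\beta(s')\quad(k\ne i).$$
Then $d(g,g')\le\delta$, hence $d(g^*s,g'^*s)\le\delta$. Since $LK=TK$, Remark \ref{R:test} shows that $\varphi\colon SY\to LY$ is nonexpanding. The trees $v=\varphi(g^*s)$ and $v'=\varphi(g'^*s)$ therefore satisfy
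$$d_L(v,v')\le\delta.$$

On the other hand, $v$ and $v'$ both arise from $u$. A leaf labelled $i$ becomes $a$ in $v$ and $b$ in $v'$. Every other leaf is replaced with $T\beta(u)$ in $v$ and with $T\beta(u')$ in $v'$. As $j$ occurs in $u$, the trees $v$ and $v'$ differ in an inner label. As $i$ occurs in $u$, they carry $a$ and $b$ at a common leaf. Thus $d_L(v,v')\ge\eps+\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:one}(2)]
Let $S\in\Mnd_f$ be strongly finitary. Composition with $c$ is a nonexpanding map $\Mnd_f(S,R)\to\Mnd_f(S,T)$. It is injective because the components of $c$ are, and surjective by Lemma \ref{L:lift}. Its codomain is discrete by Lemma \ref{L:disc}, so it is isometric. Thus $S$ is orthogonal to $c$.

If $T$ were 1-basic, Lemma \ref{L:orth} would give a section of $c$, contrary to Lemma \ref{L:R}.
\end{proof}

The same proof shows that $T_\cv$ cannot be reached from strongly finitary monads even by iterating weighted colimits. In particular it is not strongly finitary, which is \cite[Proposition 7.6]{A}.

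\begin{remark}\label{R:gap}
The step that fails in \cite{A} is (2a) in the proof of Theorem 5.2. There the monad of an equation $s=_\eps t$ is claimed to be the $\eps$-coequalizer of the morphisms $\widehat s,\widehat t\colon T_\Gamma\to T_\Sigma$ that substitute $s$ and $t$ for a single symbol $\gamma$. This requires $d(k\cdot\widehat s,k\cdot\widehat t)\le\eps$ for the quotient $k\colon T_\Sigma\to T_\cv$.

For our variety, however, the two composites send $\gamma(\gamma(x,x),x)$ to
$$\sigma_0(\sigma_0(x,x),x)\qquad\text{and}\qquad\sigma_1(\sigma_1(x,x),x),$$
which have distance $2\eps$. The $\eps$-coequalizer imposes a bound for every $\Gamma$-term, as in \cite[Proposition 4.9]{A}, and not only for $\gamma$. Imposing the bound for $\gamma$ alone leads to condition (b) of Theorem \ref{T:two}.
\end{remark}

\section*{Appendix: Directed Colimits}

The following description is also given in \cite{A}. We include a proof for completeness.

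\medskip
\noindent\textbf{A1 Proposition.}
\emph{A cocone $c_i\colon X_i\to X$ of a directed diagram $f_{ij}\colon X_i\to X_j$ in $\cc$ is a colimit iff}
\begin{enumerate}
\item[(A)] \emph{the union of the images of the $c_i$ is all of $X$ (for $\Met$), or is dense in $X$ (for $\CMet$), and}
\item[(B)] \emph{$d(c_ix,c_iy)=\inf_{j\ge i}d(f_{ij}x,f_{ij}y)$ for all $i$ and all $x,y\in X_i$.}
\end{enumerate}

\begin{proof}
Assume (A) and (B), and let $(h_i)$ be another cocone. Any two points of the union come from a common $X_i$, and (B) yields $d(h_ix,h_iy)\le d(c_ix,c_iy)$. So $c_ix\mapsto h_ix$ is well defined and nonexpanding. By (A) it gives a unique factorization through $X$.

For the converse it suffices to construct one cocone satisfying (A) and (B). On the disjoint union of the $X_i$ take the pseudometric
$$d(x,y)=\inf_{j\ge i,i'}d(f_{ij}x,f_{i'j}y)\qquad(x\in X_i,\ y\in X_{i'}).$$
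Identify points of distance $0$ and, for $\CMet$, complete.
\end{proof}

The infimum in (B) is the limit of a decreasing net. Such limits commute with finite maxima and with the addition of constants. In particular, the functors $(-)^n$ preserve (A) and (B), and so they are finitary.

\end{document}
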